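# Boolean algebras of iterated conditionals and a maximal logic for Stalnaker's thesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stalnaker's thesis states that the probability of a conditional is the corresponding conditional probability. When conditionals can be nested, the thesis is compatible with van Fraassen's weak logic CE and incompatible with Stalnaker's logic. We locate an exact boundary between the two. We extend every finite Boolean algebra of conditionals, with its canonical probabilities, to a Boolean algebra closed under conditioning. This algebra satisfies the thesis at every depth, and it validates a logic LSR which adds one axiom scheme to CE. Our main result is a matching triviality theorem. Let Cautious Or be the inference from $(r\mid p)$, $(r\mid q)$ and $(p\wedge q\mid p\vee q)$ to $(r\mid p\vee q)$. A set of non-nested axiom schemes containing Cautious Or is compatible with the unrestricted thesis if and only if it is contained in LSR. In particular, no further non-nested scheme can be added to LSR.

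## 1 Introduction and motivation

Conditionals state what to expect under a supposition, and conditional probabilities measure such expectations. Stalnaker's thesis [16] connects the two by treating "$a$ given $b$" as an event $(a\mid b)$ with

$$P\big((a\mid b)\big)=\frac{P(a\wedge b)}{P(b)}\qquad\text{whenever }P(b)>0 .$$

Lewis [14] showed that a fixed conditional cannot satisfy this equation throughout a non-trivial class of probabilities closed under conditionalisation. For a single probability, what is possible depends on the logic of the conditional.

Flaminio, Godo and Hosni [4] treat the case without nesting. They embed a finite Boolean algebra $\mathbf A$ in a finite Boolean algebra of conditionals $\mathcal C(\mathbf A)$. Every positive probability $P$ on $\mathbf A$ has a canonical extension $\mu_P$ satisfying the thesis for $a,b\in A$. The associated logic LBC contains the rules Or, Cut and Cautious Monotony of preferential reasoning [13]. They leave iterated conditionals as an open problem.

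Iteration meets a classical obstacle. Stalnaker [17] proved that if every element can serve as an antecedent, then the thesis and the laws of LBC leave only trivial probabilities; see also [8]. Van Fraassen [18] and Bacon [1] obtain the unrestricted thesis for much weaker logics, which have none of the three rules above. This leaves two questions.

1. Can the unrestricted thesis be combined with substantial laws relating different antecedents?
2. Is there an explicit logic which is compatible with the thesis and to which no further law can be added?

We answer both affirmatively for *laws* in the following sense. A law is an axiom scheme written without nesting, whose variables range over all propositions, including conditionals of any depth. The axioms of LBC and the preferential rules have this form. A set of laws is *tenable* if it holds in some non-trivial model of the unrestricted thesis.

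Our starting point is the law

$$(r\mid p)\wedge(r\mid q)\wedge(p\wedge q\mid p\vee q)\ \to\ (r\mid p\vee q),\tag{CO}$$

which we call *Cautious Or*. It is a very weak requirement. Its conclusion follows from the first two premises by Or, and from the third premise and either of the other two by Cut. Nevertheless it determines a unique strongest tenable logic.

**Main theorem.** *A set of laws containing (CO) is tenable if and only if all its members are theorems of the logic LSR of Definition 5.1. Which laws can be added to (CO) is therefore decidable, and the problem is coNP-complete.*

LSR has a simple semantics. Each world ranks the possibilities by salience, and each possibility comes with its own closeness order. A conditional is evaluated with the order belonging to the most salient possibility in its antecedent. This two-stage procedure is known in the theory of choice [12, 5]. The main work below is to show that *every* non-trivial model of the thesis and (CO) contains *every* finite two-stage pattern.

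### Structure and summary of contributions

Section 2 fixes the setting. Section 3 constructs an algebra $\mathcal I(\mathbf A)\supseteq\mathcal C(\mathbf A)$ closed under conditioning, without reference to any probability. Section 4 extends each $\mu_P$ to it and proves the unrestricted thesis. Section 5 introduces LSR and shows that it holds in $\mathcal I(\mathbf A)$, and also in a countably additive extension of any probability space. Section 6 proves the main theorem and shows that its hypothesis (CO) cannot be omitted. Sections 7 and 8 discuss related work and open questions. Three auxiliary proofs are in the appendix.

## 2 Preliminaries: conditionals, laws and models

Probabilities are finitely additive unless stated otherwise. An element is *null* if it has probability $0$, and a probability is *positive* if only $\bot$ is null. We write $a\setminus b$ for $a\wedge\neg b$. The expression $P(a\mid b)$ always denotes the probability of the *element* $(a\mid b)$. Partitions are finite, and their members are called *cells*. A partition *decides* $a$ if $a$ is a join of its cells.

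### 2.1 The algebra $\mathcal C(\mathbf A)$

A linear order on a finite set *induces* an order on the blocks of any partition of that set, by comparing first elements. Suppose the set carries positive weights. The *Plackett–Luce distribution* on its linear orders is obtained by sorting independent exponential variables whose rates are the weights. Since a minimum of independent exponential variables is exponential with the summed rate, we have:

- **(PL1)** The first element of a nonempty subset is distributed in proportion to the weights.
- **(PL2)** The induced order on blocks has the Plackett–Luce distribution for the summed weights.

We use the following description from [4, Sections 4 and 6]. For finite $\mathbf A$, the atoms of $\mathcal C(\mathbf A)$ are the linear orders of the atoms of $\mathbf A$. An order lies below $(a\mid b)$ exactly when its first atom below $b$ is below $a$. The canonical extension $\mu_P$ is the Plackett–Luce distribution with weights $P$. The algebra satisfies the *chain rule*: $(a\mid b)\wedge(b\mid c)=(a\mid c)$ for $a\le b\le c$ in $A$ with $b\neq\bot$.

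### 2.2 Models of the thesis

**Definition 2.1.** A *model* consists of a Boolean algebra $\mathbf B$, a probability $P$ on it, and an element $(a\mid b)\in B$ for each $a\in B$ and each non-null $b\in B$. Writing $\approx$ for equality up to a null element, we require:

- **(M1)** $(a\wedge a'\mid b)\approx(a\mid b)\wedge(a'\mid b)$;
- **(M2)** $b\wedge(a\mid b)\approx a\wedge b$;
- **(M3)** $P(a\mid b)=P(a\wedge b)/P(b)$.

The model is *non-trivial* if it has three pairwise disjoint non-null elements.

From (M1) and (M3) we get $(b\mid b)\approx\top$ and $(\neg a\mid b)\approx\neg(a\mid b)$. So these are van Fraassen's conditions for CE [18], required only almost surely. From (M2) and (M3) we get an identity that we use repeatedly:

$$P\big(u\wedge(a\mid\neg u)\big)=P(u)\,\frac{P(a)}{P(\neg u)}\qquad\text{if }a\le\neg u\text{ and }P(\neg u)>0.\tag{1}$$

**Definition 2.2.** A *law* is a Boolean combination $\Phi$ of expressions $(\varphi\mid\psi)$, where $\varphi,\psi$ are classical formulas and $\psi$ is satisfiable. It *holds* in a model if $P(g(\Phi))=1$ for every assignment $g$ of elements of $B$ to the variables that makes all antecedents of $\Phi$ non-null. A set of laws is *tenable* if there is a non-trivial model in which all its members hold.

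### 2.3 Worlds

A *world* of a model is an ultrafilter of $\mathbf B$ containing no null element. As in Stone duality, we write $w\in a$ when $a$ belongs to the ultrafilter $w$. An element is non-null exactly when it contains a world. A property of worlds given by finitely many conditions of the form $w\in a$ defines an element of $B$ up to $\approx$, and so has a probability.

For a world $w$ and a non-null $b$, the set $\{a: w\in(a\mid b)\}$ is an ultrafilter. By (M3) it contains no null element, so it is a world, which we denote by $f_w(b)$. Thus

$$w\in(a\mid b)\iff f_w(b)\in a .$$

We always have $f_w(b)\in b$, and $f_w(b)=w$ when $w\in b$.

## 3 Boolean algebras of iterated conditionals

Fix a finite Boolean algebra $\mathbf A$. An atom of $\mathcal C(\mathbf A)$ consists of an atom of $\mathbf A$ and an order on the other atoms. We repeat this step indefinitely, refining all the earlier orders as we go.

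**Definition 3.1.** Let $X_0$ be the set of atoms of $\mathbf A$. Suppose finite sets and surjections $X_m\to\dots\to X_0$ have been defined. For $x\in X_m$ and $k\le m$, let $x_k$ be the image of $x$ in $X_k$, and put

$$Y_k(x)=\{y\in X_m: y_k\ne x_k\}.$$

The set $X_{m+1}$ consists of the tuples $(x;\sigma_0,\dots,\sigma_m)$ such that:

- $x\in X_m$, and each $\sigma_k$ is a linear order on $Y_k(x)$;
- if $m\geq1$ and $x=(x_{m-1};\tau_0,\dots,\tau_{m-1})$, then $\sigma_k$ induces $\tau_k$ for every $k<m$.

The map $X_{m+1}\to X_m$ sends this tuple to $x$.

The second condition makes sense because $Y_k(x)$ is the preimage of $Y_k(x_{m-1})$. It can always be met, so the new map is onto.

Let $\mathbf A_m$ be the power set algebra of $X_m$, embedded in $\mathbf A_{m+1}$ by taking preimages. Put

$$\mathcal I(\mathbf A)=\bigcup_m\mathbf A_m .$$

Let $b\in A_m$ be nonzero and let $x\in X_m$ with $x\not\le b$. The *depth* of $b$ at $x$ is

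$$\operatorname{dp}_x(b)=\min\{k\le m: x_k\wedge b=\bot\}.$$

It is the stage at which the description of $x$ first excludes $b$. Since $x_0\ge x_1\ge\cdots$, we have

$$\operatorname{dp}_x(b\vee b')=\max\{\operatorname{dp}_x(b),\operatorname{dp}_x(b')\}.\tag{2}$$

**Definition 3.2.** For $a,b\in A_m$ with $b\neq\bot$, let $(a\mid b)\in A_{m+1}$ be the set of those $(x;\sigma_0,\dots,\sigma_m)$ such that either

- $x\le a\wedge b$, or
- $x\not\le b$ and the $\sigma_k$-first atom below $b$ is below $a$, where $k=\operatorname{dp}_x(b)$.

In the second case all atoms below $b$ belong to $Y_k(x)$, so the clause is meaningful. Replacing $m$ by $m+1$ leaves the depth unchanged and replaces $\sigma_k$ by an order that induces it. Hence $(a\mid b)$ does not depend on $m$.

The elements of $X_1$ are the linear orders of $X_0$, and for $b\in A_0$ every depth is $0$. Comparing with Subsection 2.1 gives the following.

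**Proposition 3.3.** *The algebra $\mathcal I(\mathbf A)$ is closed under conditioning on nonzero elements. It contains $\mathbf A_1\cong\mathcal C(\mathbf A)$, and this isomorphism preserves $(a\mid b)$ for $a,b\in A$.*

## 4 Probabilities on algebras of iterated conditionals

**Theorem 4.1.** *For every positive probability $P$ on $\mathbf A$, the canonical extension $\mu_P$ extends to a positive probability $P_\infty$ which makes $\mathcal I(\mathbf A)$ a model.*

*Proof.* We define positive probabilities $P_m$ on $\mathbf A_m$, each extending the previous one, starting from $P_0=P$. For $x\in X_m$ and $k\le m$, let $L_{k,x}$ be the Plackett–Luce distribution on the orders of $Y_k(x)$ with weights $P_m$. In the notation of Definition 3.1, put

$$P_{m+1}(x;\sigma_0,\dots,\sigma_m)=P_m(x)\,L_{m,x}(\sigma_m)\prod_{k<m}\frac{L_{k,x}(\sigma_k)}{L_{k,x_{m-1}}(\tau_k)}.$$

By (PL2), the $k$-th quotient is the $L_{k,x}$-probability of $\sigma_k$ conditional on inducing $\tau_k$. So $P_{m+1}$ is a positive probability extending $P_m$. Also $P_1=\mu_P$. Let $P_\infty$ be the union of the $P_m$.

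Fix $z\in X_k$. We claim that for every $m\ge k$, conditionally on $z$, the component $\sigma_k$ of an atom of $\mathbf A_{m+1}$ has the Plackett–Luce distribution on $\{y\in X_m:y\not\le z\}$. For $m=k$ this is the definition. At each later step the new order is drawn from the Plackett–Luce distribution conditional on inducing the old one. The claim therefore follows by induction from (PL2).

Now let $a,b\in A_m$ with $b\ne\bot$, and put $\theta=P_\infty(a\wedge b)/P_\infty(b)$. Group the atoms $x\not\le b$ of $\mathbf A_m$ according to the pair $(k,x_k)$, where $k=\operatorname{dp}_x(b)$. This partitions $\neg b$ into elements $z\in X_k$, for various $k\le m$, on each of which the depth is constantly $k$. By the claim and (PL1), $P_\infty(z\wedge(a\mid b))=\theta P_\infty(z)$. Therefore

$$P_\infty(a\mid b)=P_\infty(a\wedge b)+\theta P_\infty(\neg b)=\theta .$$

This is (M3). Conditions (M1) and (M2) hold as equalities by Definition 3.2. ∎

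The proof also gives a finite procedure for computing the probability of any nested compound, as a rational function of the values of $P$.

**Example 4.2.** Let $\mathbf A$ have atoms $\alpha_1,\alpha_2,\alpha_3$. Put $s=\alpha_1\vee\alpha_2$ and $u=\alpha_3\wedge(\alpha_1\mid s)$, which is an atom of $\mathcal C(\mathbf A)$. Below $u$, the antecedent $s$ has depth $0$ and the antecedent $\neg u$ has depth $1$, so they are evaluated with different orders. By (1), the element $u\wedge(\alpha_2\mid\neg u)$ is nonzero. It is disjoint from $(\alpha_2\mid s)$, although $\alpha_2\le s\le\neg u$. Thus the chain rule fails at the antecedent used in Stalnaker's argument.

## 5 The logic of single reversals

### 5.1 Syntax and axiomatics

Write

$$\operatorname{Rev}(\varphi,\psi;\gamma)\ :=\ (\psi\mid\varphi\vee\psi)\wedge(\gamma\mid\psi)\wedge\neg(\gamma\mid\varphi\vee\psi).$$

This says that adding the disjunct $\varphi$ to the supposition $\psi$ reverses the verdict on $\gamma$, even though $\psi$ is still expected. LBC forbids all such reversals. The following logic forbids only mutual ones.

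**Definition 5.1.** The *logic of single reversals*, LSR, has modus ponens and the following axioms, in which all antecedents are satisfiable:

- all instances of classical tautologies;
- $(\psi\mid\psi)$;
- $\neg(\varphi\mid\psi)\leftrightarrow(\neg\varphi\mid\psi)$;
- $(\varphi\mid\psi)\wedge(\gamma\mid\psi)\leftrightarrow(\varphi\wedge\gamma\mid\psi)$;
- $(\varphi\mid\psi)\leftrightarrow(\varphi'\mid\psi')$, whenever $\varphi\leftrightarrow\varphi'$ and $\psi\leftrightarrow\psi'$ are tautologies;
- **(Ce)** $(\psi\mid\top)\to\big((\varphi\mid\psi)\leftrightarrow(\varphi\mid\top)\big)$;
- **(SR)** $\neg\big(\operatorname{Rev}(\varphi,\psi\vee\chi;\gamma)\wedge\operatorname{Rev}(\psi,\varphi\vee\chi';\gamma')\big)$.

The axioms other than (SR) are those of CE and hold in every model.

### 5.2 Semantics and completeness

Fix a nonempty finite set of variables. Let $\Omega$ be the set of its classical valuations, and let $[\psi]\subseteq\Omega$ be the set of valuations satisfying $\psi$. A *choice function* $c$ picks an element $c(S)\in S$ from each nonempty $S\subseteq\Omega$. It makes $(\varphi\mid\psi)$ true if $c([\psi])\in[\varphi]$. Boolean combinations are evaluated classically.

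**Definition 5.2.** A choice function on a finite set $\Omega$ is *two-stage* if there are linear orders $\prec$ and $<_v$ (for $v\in\Omega$) on $\Omega$ such that:

- $c(S)$ is the $<_v$-least element of $S$, where $v$ is the $\prec$-greatest element of $S$;
- the $\prec$-greatest element $v_0$ of $\Omega$ is $<_{v_0}$-least.

Here $\prec$ is salience and $v_0$ is the actual valuation. The interpretations of LBC in [4] are the special case in which every $<_v$ is the converse of $\prec$.

**Remark 5.3.** A two-stage function $c'$ on a nonempty $\Omega'\subseteq\Omega$ extends to a two-stage function $c$ on $\Omega$, with $c(S)=c'(S\cap\Omega')$ whenever $S$ meets $\Omega'$. Place the new elements at the bottom of $\prec$ and at the end of each $<_v$. In particular, adding variables does not affect validity under two-stage functions.

For a choice function $c$, write $x\rhd y$ if there is a set $S$ with $y\in S$, $x\notin S$ and $c(S\cup\{x\})\in S\setminus\{c(S)\}$. The next lemma is essentially the representation theorem of Kıbrıs, Masatlioglu and Suleymanov [12] and of Giarlotta, Petralia and Watson [5].

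**Lemma 5.4.** *Suppose that $\rhd$ is asymmetric and that some $v_0$ is chosen from every set containing it. Then $c$ is two-stage.*

*Proof.* See the appendix. ∎

**Theorem 5.5.** *A law is a theorem of LSR if and only if it is true under every two-stage choice function.*

*Proof.* For soundness, only (SR) needs comment. If $\operatorname{Rev}(\varphi,\psi\vee\chi;\gamma)$ is true, its two antecedents are evaluated with different orders. So some element of $[\varphi]$ is $\prec$-above all of $[\psi\vee\chi]$. The second conjunct likewise gives an element of $[\psi]$ above all of $[\varphi\vee\chi']$. These conclusions are incompatible.

Conversely, suppose $\Phi$ is not a theorem, and extend $\neg\Phi$ to a maximal consistent set $\Sigma$. For satisfiable $\psi$, the family $\{[\varphi]:(\varphi\mid\psi)\in\Sigma\}$ is an ultrafilter on $\Omega$. It contains $[\psi]$ and depends only on $[\psi]$. Let $c([\psi])$ be the point generating it. Then $c$ makes exactly the members of $\Sigma$ true.

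By (Ce), the valuation $v_0=c(\Omega)$ is chosen from every set containing it. Suppose $x\rhd y$ and $y\rhd x$, with witnesses $S$ and $S'$. Let $\varphi,\psi,\chi,\chi',\gamma,\gamma'$ define $\{x\},\{y\},S,S',\{c(S)\},\{c(S')\}$ respectively. The resulting instance of (SR) is false under $c$, a contradiction. By Lemma 5.4, $c$ is two-stage. ∎

It follows that LSR is contained in LBC. It also follows that (CO) is a theorem of LSR. Indeed, $[p\vee q]$ has the same $\prec$-greatest element as one of $[p]$ and $[q]$, say $[p]$. If $c([p\vee q])\in[p\wedge q]$, then $c([p\vee q])=c([p])$.

**Theorem 5.6.** *In $\mathcal I(\mathbf A)$, every theorem $\Phi$ of LSR takes the value $\top$ under every assignment $g$ that makes its antecedents nonzero.*

*Proof.* Choose $m$ so that $g$ takes values in $A_m$. For $v\in\Omega$, let $g(v)$ be the value of the minterm of $v$, and put $\Omega'=\{v:g(v)\neq\bot\}$. Fix an atom $\xi=(x;\sigma_0,\dots,\sigma_m)$ of $\mathbf A_{m+1}$, and let $v_0$ be the valuation with $x\le g(v_0)$.

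Define $\prec$ on $\Omega'$ by putting $v_0$ on top and ordering the other valuations by increasing $\operatorname{dp}_x(g(v))$, with ties broken arbitrarily. Let $<_{v_0}$ begin with $v_0$. If $v\ne v_0$ has depth $k$, then the elements $g(u)$ with $u\preceq v$ are disjoint from $x_k$. So $\sigma_k$ induces an order on them, and we let $<_v$ extend that order.

Extend the resulting two-stage function to a function $c$ on $\Omega$ by Remark 5.3. By (2) and Definition 3.2, for each conditional occurring in $\Phi$,

$$\xi\le(g(\varphi)\mid g(\psi))\iff c([\psi])\in[\varphi].$$

Since $\Phi$ is true under $c$, we get $\xi\le g(\Phi)$. ∎

The same idea works for arbitrary probability spaces.

**Theorem 5.7.** *Every probability space embeds in a countably additive model in which all theorems of LSR hold.*

*Proof.* See the appendix. ∎

## 6 The strongest tenable logic containing Cautious Or

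In Subsections 6.1 and 6.2 we fix an arbitrary non-trivial model in which (CO) holds. We do not assume positivity, countable additivity, or any continuity of the conditional.

### 6.1 Shielding against reversals

We first need fine partitions. Results of this kind go back to Hájek [7] and Hall [9].

**Lemma 6.1.** *Every non-null element splits into two disjoint non-null elements. For every $\delta>0$, there is a partition of $\top$ into non-null cells of probability at most $\delta$.*

*Proof.* Take a partition $c_1,c_2,c_3$ of $\top$ whose cells have probability at least $\kappa>0$. If $u\le c_1$ is non-null, then (1) gives

$$\kappa P(u)\le P\big(u\wedge(c_2\mid\neg u)\big)\le(1-\kappa)P(u).$$

The analogous statements hold below $c_2$ and $c_3$. Every non-null element has a non-null part below some $c_i$, which gives the first claim. Repeated splitting gives the second. ∎

A *reversal at $w$* is a pair $s\le t$ of non-null elements such that $f_w(t)\in s$ and $f_w(s)\ne f_w(t)$. The next lemma is the only place where (CO) is used directly.

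**Lemma 6.2.** *Let $(s,t)$ be a reversal at $w$. If $t\setminus s\le u\le t$ and $f_w(t)\in u$, then $f_w(u)=f_w(t)$.*

*Proof.* We have $t=s\vee u$ and $f_w(t)\in s\wedge u$. In particular $u$ is non-null. If $f_w(u)\neq f_w(t)$, then some $r\in B$ contains $f_w(s)$ and $f_w(u)$ but not $f_w(t)$. So $w$ falsifies (CO) for $p=s$ and $q=u$. ∎

We next show that adding one improbable disjunct to the antecedents suppresses, at most worlds, the reversals caused by the other cells of a given partition.

**Lemma 6.3 (Shielding).** *Let $D$ be a partition of $\top$ and let $\varepsilon>0$. There are $z,h\in B$ with $P(z)+P(h)<\varepsilon$ and the following property. Let $w\notin h$ be a world, and let $\beta$ be its cell in $D$. Suppose that $(s,t)$ is a reversal at $w$, that*

$$z\wedge\beta\le t,\qquad t\setminus s\le\neg\beta,$$

*and that $t$ lies above some non-null cell of $D$ other than $\beta$. Then $f_w(t)\in\beta$.*

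*Proof.* Assume $\varepsilon<1$. Obtain a partition $\Pi_0$ from $D$ by splitting each non-null cell into two non-null parts, which we call *halves*. Let $\kappa$ be the least probability of a half. Given $\Pi_j$, let $\Pi_{j+1}$ be a refinement deciding $(d\mid\neg u)$ for all halves $d$ and all $u\in\Pi_j$. These conditionals are defined, because $\Pi_0$ has at least two non-null cells. Choose $K$ with

$$|\Pi_0|(1-\varepsilon/3)^K<\varepsilon/3 .$$

*Step 1: most worlds have many reversals.* For a world $w$ with $D$-cell $\beta$, let $u_j$ be its cell in $\Pi_j$. Let $d$ be a half disjoint from $\beta$, and let $d'$ be the other half of the same cell of $D$. Call $i$ a *$d$-success* at $w$ if

$$f_w(\neg u_{2i})\in d'\qquad\text{and}\qquad f_w(\neg u_{2i+1})\in d .$$

This event is decided by $\Pi_{2i+2}$. By two applications of (1), it has probability at least $\kappa^2$ conditionally on any non-null cell of $\Pi_{2i}$ below $\beta$. Hence, conditionally on $\beta$, a block of $\ell$ consecutive indices contains no $d$-success with probability at most $(1-\kappa^2)^\ell$.

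Taking $K$ long blocks, we find $L$ with the following property. Outside an event of probability less than $\varepsilon/3$, every world has at least $K$ $d$-successes $i<L$ for every half $d$ disjoint from its $D$-cell.

*Step 2: choosing $z$.* Put $\Pi=\Pi_{2L}$. For $w,\beta,d$ as above, call a cell $\gamma\in\Pi$ a *$d$-trigger* at $w$ if some join $s'\ge\neg\beta$ of cells of $\Pi$ satisfies

$$f_w(s')\notin d\qquad\text{and}\qquad f_w(s'\vee\gamma)\in d .$$

In this case $\gamma\le\beta$, and $(s',s'\vee\gamma)$ is a reversal at $w$ because $d\le s'$.

A $d$-success $i$ yields a $d$-trigger below $u_{2i}\setminus u_{2i+1}$. To find it, pass from $\neg u_{2i}$ to $\neg u_{2i+1}$ by adding one cell of $\Pi$ at a time. Different successes yield different triggers, since the elements $u_{2i}\setminus u_{2i+1}$ are pairwise disjoint.

Form $z$ at random by including each cell of $\Pi$ independently with probability $\varepsilon/3$. Let $h$ be the event that, for some half $d$ disjoint from the world's $D$-cell, no $d$-trigger lies below $z$. This event is given by finitely many membership conditions. By Step 1, the expectation of $P(z)+P(h)$ is at most

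$$\varepsilon/3+\varepsilon/3+|\Pi_0|(1-\varepsilon/3)^K<\varepsilon .$$

Fix an outcome with $P(z)+P(h)<\varepsilon$.

*Step 3: verification.* Let $w,\beta,s,t$ be as in the statement, and suppose that $f_w(t)\notin\beta$. Let $d,d'\le t$ be the two halves of a cell of $D$ other than $\beta$. Take a $d$-trigger $\gamma\le z\wedge\beta$ with witness $s'$. Put $t'=s'\vee\gamma$ and $u=t\wedge t'$.

Since $\neg\beta\le t'$, we have $t\setminus s\le u$ and $f_w(t)\in u$. Lemma 6.2 gives $f_w(u)=f_w(t)$.

Since $\gamma\le t$ and $d\le t$, we have $t'\setminus s'\le u$ and $f_w(t')\in u$. Lemma 6.2 gives $f_w(u)=f_w(t')\in d$.

Thus $f_w(t)\in d$. The same argument gives $f_w(t)\in d'$, a contradiction. ∎

### 6.2 Every two-stage pattern occurs

**Theorem 6.4.** *Let $n\geq1$, and let $<_1,\dots,<_n$ be linear orders on $\{1,\dots,n\}$. There are a partition $b_0,\dots,b_n$ of $\top$ into non-null elements and a world $w\in b_0$ such that, for every nonempty $S\subseteq\{1,\dots,n\}$,*

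$$f_w\Big(\bigvee_{l\in S}b_l\Big)\in b_i,\qquad\text{where $i$ is the $<_{\max S}$-least element of $S$.}$$

*Proof.* We find one world with $n$ shields, under which it ranks $n$ pairwise disjoint lists of cells first. We then assemble the $b_i$ from these cells.

*Parameters.* Put $m=n+1$, and choose $\delta>0$ with $4m^3n^3\delta<1/2$. In particular $\delta<1/(2m)$. Let $\Delta$ be a partition of $\top$ into $N$ non-null cells of probability at most $\delta$, and let $\kappa$ be the least probability of a cell. Note that $N>2m$.

By collecting cells greedily, form disjoint joins $R_1,\dots,R_m$ of cells with $1/(2m)\le P(R_i)\le1/m$. Write $\alpha_0(w)$ for the cell of $\Delta$ containing $w$. Finally choose $\varepsilon>0$ with

$$n\varepsilon\,\big(1+2^Nn/\kappa+mN\big)<1/2 .$$

*Construction.* We proceed in stages $k=1,\dots,n$. At stage $k$ we define an element $e_k$, discard some worlds, and give each surviving world a list $\alpha^k_1,\dots,\alpha^k_n$ of cells of $\Delta$. Survival and the lists will be determined by finitely many membership conditions. Initially $e_0=\bot$ and all worlds survive.

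At stage $k$, choose a partition $D_k$ that refines $\Delta$ and decides $e_{k-1}$. Choose it so fine that worlds in the same cell agree on survival so far and on all earlier lists. Write $\beta_k(w)$ for the cell of $D_k$ containing $w$. Apply Lemma 6.3 to $D_k$ and $\varepsilon$ to obtain $z_k$ and $h_k$. Put $e_k=e_{k-1}\vee z_k$, so that $P(e_k)\le n\varepsilon$.

The following holds for every world $w\notin h_k$, whether or not it has survived. Write $\beta=\beta_k(w)$.

> $(\ast_k)$ Suppose that $e_k\wedge\beta\le s\le t\le\neg\beta\vee e_k$, that $t$ lies above a cell of $\Delta$ other than $\alpha_0(w)$, and that $f_w(t)\in s\setminus e_k$. Then $f_w(s)=f_w(t)$.

Indeed, these hypotheses give $z_k\wedge\beta\le t$, $t\setminus s\le\neg\beta$ and $f_w(t)\notin\beta$. Also $t$ lies above a non-null cell of $D_k$ other than $\beta$. By Lemma 6.3, $(s,t)$ is not a reversal at $w$.

We now discard three kinds of worlds.

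**(a)** Discard the worlds in $h_k$. They have probability at most $\varepsilon$.

**(b)** Discard the worlds that lie in $(e_k\mid s\vee e_k)$ for some nonempty join $s$ of cells of $\Delta$. By (M3), they have probability at most $2^Nn\varepsilon/\kappa$. They include all worlds in $e_k$.

For a remaining world $w$, write $\alpha_0=\alpha_0(w)$. For $j=1,\dots,n$, define successively

$$t^k_j=\neg(\alpha_0\vee\alpha^k_1\vee\dots\vee\alpha^k_{j-1})\vee e_k,$$

and let $\alpha^k_j$ be the cell of $\Delta$ containing $f_w(t^k_j)$. By (b),

$$f_w(t^k_j)\in\alpha^k_j\setminus e_k.\tag{3}$$

It follows that $\alpha_0,\alpha^k_1,\dots,\alpha^k_n$ are distinct.

**(c)** Discard the worlds for which some $\alpha^k_j$ occurs in an earlier list.

*The cost of (c).* For $\alpha\in\Delta$, let $o_\alpha$ be the join of the non-null cells of $D_k$ whose worlds survived the earlier stages and have $\alpha$ in an earlier list. The earlier lists of a world contain at most $n^2$ cells, so

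$$\sum_{\alpha\in\Delta}P(o_\alpha)\le n^2 .\tag{4}$$

For $\alpha\in\Delta$ and $1\le i\le m$, put

$$a=\alpha\setminus e_k,\qquad s=R_i\vee\alpha\vee e_k,\qquad t=s\vee o_\alpha,\qquad C_{\alpha,i}=(a\mid s)\wedge o_\alpha\wedge\neg s .$$

First we check that every world $w$ discarded in (c) lies in some $C_{\alpha,i}$. Let $\alpha=\alpha_j^k$ occur in an earlier list of $w$, so that $w\in o_\alpha$. Since $j<m$, some $R_i$ contains none of $\alpha_0,\alpha^k_1,\dots,\alpha^k_{j-1}$. For this $i$ we have $w\notin s$ and $e_k\le s\le t^k_j\le\neg\beta_k(w)\vee e_k$. By (3) and $(\ast_k)$, $f_w(s)=f_w(t_j^k)\in a$. Hence $w\in C_{\alpha,i}$.

Next we check, for all $\alpha$ and $i$, that every world $w'\in(a\mid t)\setminus h_k$ lies in $(a\mid s)\setminus C_{\alpha,i}$.

- If $w'\in t$, then $w'=f_{w'}(t)\in a\le s$, and the claim follows.
- If $w'\notin t$, then $w'\notin C_{\alpha,i}$. The element $R_i\vee\alpha\vee o_\alpha$ is a join of cells of $D_k$ not containing $w'$. So $t\le\neg\beta_k(w')\vee e_k$ and $\alpha\ne\alpha_0(w')$. By $(\ast_k)$, $f_{w'}(s)=f_{w'}(t)\in a$.

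Since $C_{\alpha,i}\le(a\mid s)$, condition (M3) now gives

$$P(C_{\alpha,i})\le P(a\mid s)-P(a\mid t)+\varepsilon=\frac{P(a)\,(P(t)-P(s))}{P(s)P(t)}+\varepsilon\le4m^2\delta\,P(o_\alpha)+\varepsilon .$$

Summing over $\alpha$ and $i$ and using (4), the worlds discarded in (c) have probability at most $4m^3n^2\delta+mN\varepsilon$.

*Assembly.* By the choice of $\delta$ and $\varepsilon$, the worlds discarded in all $n$ stages have probability less than $1$. Fix a surviving world $w$. Its $n^2$ list cells are distinct from each other and from $\alpha_0$.

Put $r_k=e_k\wedge\beta_k(w)$, so that $r_k\le\alpha_0$. Since $D_k$ decides $e_{k-1}$ and $w\notin e_{k-1}$, we have $\beta_k(w)\wedge e_{k-1}=\bot$. Hence $r_1,\dots,r_n$ are pairwise disjoint. None of them contains $w$.

Let $j(k,i)$ be the position of $i$ in the order $<_k$. Define

$$b_i=r_i\vee\bigvee_{k=1}^n\alpha^k_{j(k,i)}\quad(1\le i\le n),\qquad b_0=\neg(b_1\vee\dots\vee b_n).$$

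This is a partition into non-null elements, and $w\in b_0$.

Let $S$ be given. Put $k=\max S$, let $i$ be the $<_k$-least element of $S$, and put $j=j(k,i)$ and $s=\bigvee_{l\in S}b_l$. Every $r_l$ with $l\in S$ lies below $e_k$. None of $\alpha^k_1,\dots,\alpha^k_{j-1}$ was assigned to an index in $S$. Therefore

$$e_k\wedge\beta_k(w)=r_k\le s\le t^k_j\le\neg\beta_k(w)\vee e_k .$$

By (3), $f_w(t^k_j)\in\alpha^k_j\setminus e_k$, and $\alpha^k_j\le b_i\le s$. So $(\ast_k)$ gives $f_w(s)=f_w(t^k_j)\in b_i$. ∎

### 6.3 The main theorem

**Theorem 6.5.** *For a set $\Gamma$ of laws containing (CO), the following are equivalent.*

1. *$\Gamma$ is tenable.*
2. *Every member of $\Gamma$ is a theorem of LSR.*
3. *$\Gamma$ holds in $(\mathcal I(\mathbf A),P_\infty)$ for every finite $\mathbf A$ and every positive $P$.*
4. *Every probability space embeds in a countably additive model of $\Gamma$.*

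*Proof.* Theorems 4.1, 5.6 and 5.7 show that condition 2 implies conditions 3 and 4. Each of these implies condition 1, by starting from three atoms of positive probability.

Suppose $\Gamma$ holds in a non-trivial model and $\Phi$ is not a theorem of LSR. By Theorem 5.5, some two-stage function $c$ falsifies $\Phi$. Enumerate the valuations as $v_1\prec\dots\prec v_n\prec v_0$. Let $<_k$ be the order that $<_{v_k}$ gives to the indices $1,\dots,n$.

Take $b_0,\dots,b_n$ and $w$ from Theorem 6.4, and put $g(p)=\bigvee\{b_i:v_i\in[p]\}$. Every satisfiable $\psi$ then has a non-null value. Moreover $f_w(g(\psi))\in b_i$, where $v_i=c([\psi])$. For $v_0\notin[\psi]$ this is Theorem 6.4, and for $v_0\in[\psi]$ it holds because $f_w(g(\psi))=w$.

Hence $w\notin g(\Phi)$, so $P(g(\Phi))<1$ and $\Phi\notin\Gamma$. ∎

**Corollary 6.6.**

1. *The theorems of LSR form a maximal tenable set of laws, and the only one containing (CO).*
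2. *If $\mathbf A$ has at least three atoms, the laws holding in $(\mathcal I(\mathbf A),P_\infty)$ are exactly the theorems of LSR.*
3. *Deciding, for a given law $\Phi$, whether $\{\mathrm{CO},\Phi\}$ is tenable is coNP-complete.*

*Proof.* The first two claims follow from Theorem 6.5. By the same theorem, the problem in the third claim is theoremhood in LSR. This is coNP-hard, because $(\varphi\mid\top)$ is a theorem exactly when $\varphi$ is a tautology.

Suppose a two-stage function falsifies a law with $k$ antecedents. Keep only $v_0$ and, for each antecedent, its most salient valuation and its chosen valuation. The orders restricted to these at most $2k+1$ valuations still falsify the law. By Remark 5.3, they form a certificate of non-theoremhood that can be checked in polynomial time. ∎

### 6.4 The role of Cautious Or

The law (CO) has three antecedents. By the following form of Stalnaker's argument, this is the least number for which a tenable law can add anything to CE.

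**Proposition 6.7.** *Suppose a law has at most two antecedents other than $\top$. If it holds in some non-trivial model, then it holds in every model.*

*Proof.* See the appendix. ∎

The hypothesis (CO) cannot be removed from Theorem 6.5. Consider the following weakening of Cautious Monotony, which we call *Mutual Monotony*:

$$(q\mid p)\wedge(p\mid q)\wedge(r\mid p)\wedge(r\mid q)\ \to\ (r\mid p\wedge q).\tag{MM}$$

**Proposition 6.8.** *The law (MM) is tenable, but it is not a theorem of LSR. Hence no non-trivial model satisfies both (CO) and (MM).*

*Proof.* Let $\mathbf B$ be the Borel algebra of $\{0,1\}^{\mathbb N}$ with the fair coin measure $P$. Let $Hw$ and $Tw$ be the subsequences of $w$ at the even and odd positions. They are independent, and each has distribution $P$.

Call $k\ge0$ a *stop* for $b$ at $w$ if $HT^kw\in b$ and $T^{k+1}w\notin b$. Given $a$ and a non-null $b$, let $F$ be the set of $w$ that have a first stop $k$ for $b$ and satisfy $HT^kw\in a$. Define

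$$(a\mid b)=(a\wedge b)\vee(F\setminus b).$$

Conditions (M1) and (M2) are immediate. Splitting $F$ according to whether $0$ is a stop gives

$$P(F)=P(a\wedge b)P(\neg b)+\big(P(F)-P(b)P(F\setminus b)\big).$$

So $P(F\setminus b)=P(\neg b)P(a\wedge b)/P(b)$, and (M3) follows.

Suppose $w$ satisfies the premises of (MM). If $w\in p\vee q$, then $w\in p\wedge q\wedge r$ and the conclusion holds. Otherwise $w$ has first stops $k_p$ and $k_q$ for $p$ and $q$, and $HT^kw\in p\wedge q\wedge r$ for both values of $k$. So both are stops for $p\wedge q$. Conversely, every stop for $p\wedge q$ is a stop for $p$ or for $q$. Hence the first stop for $p\wedge q$ is $\min(k_p,k_q)$, and $w\in(r\mid p\wedge q)$.

To see that (MM) is not a theorem, take five valuations

$$x\in[p\wedge q\wedge r],\quad y\in[p\wedge q\wedge\neg r],\quad u\in[p\wedge\neg q],\quad u'\in[\neg p\wedge q],\quad v_0\in[\neg p\wedge\neg q].$$

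Order them by $x\prec y\prec u\prec u'\prec v_0$. Let $x$ come first in $<_u$ and $<_{u'}$, let $y$ come first in $<_y$, and extend by Remark 5.3. Then $c([p])=c([q])=x$ and $c([p\wedge q])=y$, which falsifies (MM). The last claim follows from Theorem 6.5. ∎

In particular (CO) fails in this model, so LSR is strictly stronger than CE.

## 7 Related work

### 7.1 Tenability and triviality

Van Fraassen [18] gave two kinds of model. His product model, also used for conditional event algebras by Goodman and Nguyen [6], keeps Stalnaker's logic and restricts the thesis. Dorr and Mandelkern [2] have axiomatised its semantics. His other construction keeps the whole thesis and weakens the logic to CE.

Bacon [1] develops the second approach. He also treats families of priors and changes of evidence, which we do not study here. The idea of evaluating more complex antecedents with fresh sequences of worlds, and the use of $\omega_1$ in Theorem 5.7, come from his construction. There the sequence is selected by a rank of the antecedent that is the same at all worlds, and a disjunction can have lower rank than both disjuncts. Our depth varies with the world and satisfies (2) exactly, which is what yields (SR).

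Stalnaker [17] and Hájek and Hall [8] show that particular principles lead to triviality. Theorem 6.5 does so at once for every law outside LSR, given (CO). Step 1 of Lemma 6.3 iterates Stalnaker's device of building an antecedent from a conditional. To our knowledge, no maximal tenable set of laws has previously been identified.

### 7.2 Compound and iterated conditionals

Flaminio, Gilio, Godo and Sanfilippo [3] show that canonical extensions give conjunctions and disjunctions of conditionals the same values as the approach through conditional random quantities. That approach also treats iterated conditionals as random quantities [15]. In $\mathcal I(\mathbf A)$ they are ordinary events, at every depth. Lemma 6.1 and the earlier result of Hájek [7] show why a non-trivial model cannot be finite.

### 7.3 Choice theory and return times

Two-stage choice functions, without the distinguished element $v_0$, are the conspicuity-based model of [12] and the linear salience model of [5]. The name and the idea of (SR) come from the Single Reversal axiom of [12]. We claim no novelty for Lemma 5.4. Our contribution is that this class of choice functions marks a boundary of compatibility with Stalnaker's thesis.

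The stopping rule in Proposition 6.8 is in the spirit of Kac's return-time formula [11] and of extra head schemes [10].

## 8 Conclusions and future work

Boolean algebras of conditionals and their canonical probabilities can be closed under conditioning while preserving Stalnaker's thesis. The chain rule must be weakened, and (SR) is a weakening that cannot be improved. Once Cautious Or is accepted, the tenable laws are exactly the theorems of LSR.

The classification has two limits. It does not cover axiom schemes that are themselves nested, and it does not cover logics that reject Cautious Or. A concrete next question is whether there is a strongest tenable set of laws containing (MM), and whether its semantics is a dual of Definition 5.2.

## References

1. A. Bacon. Stalnaker's thesis in context. *Review of Symbolic Logic* 8 (2015), 131–163.
2. C. Dorr and M. Mandelkern. Sequence and consequence. arXiv:2411.16994.
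3. T. Flaminio, A. Gilio, L. Godo and G. Sanfilippo. On conditional probabilities and their canonical extensions to Boolean algebras of compound conditionals. *International Journal of Approximate Reasoning* 159 (2023), 108943.
4. T. Flaminio, L. Godo and H. Hosni. Boolean algebras of conditionals, probability and logic. *Artificial Intelligence* 286 (2020), 103347. arXiv:2006.04673.
5. A. Giarlotta, A. Petralia and S. Watson. Semantics meets attractiveness: choice by salience. arXiv:2204.08798.
6. I. R. Goodman and H. T. Nguyen. A theory of conditional information for probabilistic inference in intelligent systems II: product space approach. *Information Sciences* 76 (1994), 13–42.
7. A. Hájek. Probabilities of conditionals—revisited. *Journal of Philosophical Logic* 18 (1989), 423–428.
8. A. Hájek and N. Hall. The hypothesis of the conditional construal of conditional probability. In E. Eells and B. Skyrms (eds.), *Probability and Conditionals*. Cambridge University Press, 1994.
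9. N. Hall. Back in the CCCP. In the same volume as [8].
10. A. E. Holroyd and Y. Peres. Extra heads and invariant allocations. *Annals of Probability* 33 (2005), 31–52.
11. M. Kac. On the notion of recurrence in discrete stochastic processes. *Bulletin of the American Mathematical Society* 53 (1947), 1002–1010.
12. Ö. Kıbrıs, Y. Masatlioglu and E. Suleymanov. A theory of reference point formation. *Economic Theory* 75 (2023), 137–166.
13. S. Kraus, D. Lehmann and M. Magidor. Nonmonotonic reasoning, preferential models and cumulative logics. *Artificial Intelligence* 44 (1990), 167–207.
14. D. Lewis. Probabilities of conditionals and conditional probabilities. *Philosophical Review* 85 (1976), 297–315.
15. G. Sanfilippo, A. Gilio, D. Over and N. Pfeifer. Probabilities of conditionals and previsions of iterated conditionals. arXiv:1912.05696.
16. R. Stalnaker. Probability and conditionals. *Philosophy of Science* 37 (1970), 64–80.
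17. R. Stalnaker. Letter to van Fraassen. In W. Harper and C. Hooker (eds.), *Foundations of Probability Theory, Statistical Inference, and Statistical Theories of Science*, vol. I. Reidel, 1976.
18. B. van Fraassen. Probabilities of conditionals. In the same volume as [17].

## A Proofs

### Proofs from Section 5

**Lemma 5.4.** *Suppose that $\rhd$ is asymmetric and that some $v_0$ is chosen from every set containing it. Then $c$ is two-stage.*

*Proof.* For $Y\subseteq\Omega$, write $x\rhd_Yy$ if $x\rhd y$ has a witness $S$ with $S\cup\{x\}\subseteq Y$. We show by induction on $|Y|$ that $\rhd_Y$ is acyclic. The empty case is trivial.

Let $z=c(Y)$. Call $S\subseteq Y$ *bad* if $z\in S$ and $c(S)\ne z$. If $M$ is a maximal bad set and $x\in Y\setminus M$, then $c(M\cup\{x\})=z$. So $x\rhd y$ for all $y\in M$. Two different maximal bad sets would therefore contradict asymmetry. Let $M$ be the unique maximal bad set, or $\emptyset$ if there is none. Note that $M\ne Y$.

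Consider an edge $x\rhd_Yy$ with witness $S$.

- Suppose $x\in M$. Since $x\rhd y'$ for every $y'\in S$, asymmetry gives $S\subseteq M$. So $y\in M$ and $x\rhd_My$.
- Suppose $y\notin M$. Then neither $S$ nor $S\cup\{x\}$ is bad. If $z\in S\cup\{x\}$, then $c(S\cup\{x\})=z$. Hence $z\in S$ and $c(S)=z$, which is impossible for a witness. So $x\rhd_{Y\setminus\{z\}}y$.

A cycle that meets $M$ is thus a cycle of $\rhd_M$, and a cycle that avoids $M$ is a cycle of $\rhd_{Y\setminus\{z\}}$. The induction hypothesis excludes both.

So $\rhd$ is acyclic. No $x$ satisfies $x\rhd v_0$. We can therefore choose a linear order $\prec$ with greatest element $v_0$ such that $x\rhd y$ implies $y\prec x$.

Fix $v$ and put $Y_v=\{u:u\preceq v\}$. Suppose $v\in S\subseteq T\subseteq Y_v$ and $c(T)\in S$. Delete the elements of $T\setminus S$ one at a time. The choice never changes, since a first change would give $x\rhd v$ for some $x\in Y_v$. So $c(S)=c(T)$.

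Let $<_v$ begin with $x_1=c(Y_v)$, $x_2=c(Y_v\setminus\{x_1\})$, and so on until $v$ appears, and let it continue arbitrarily. Suppose $S$ has $\prec$-greatest element $v$, and let $x_j$ be its $<_v$-least element. Then $S\subseteq Y_v\setminus\{x_1,\dots,x_{j-1}\}$, so $c(S)=x_j$. Finally, $<_{v_0}$ begins with $v_0$. ∎

**Theorem 5.7.** *Every probability space embeds in a countably additive model in which all theorems of LSR hold.*

*Proof.* Let $X$ be the given space, and let $I$ be the tree of finite sequences over $\omega_1\times\mathbb N$. Let $\mathbf B$ be the product $\sigma$-algebra on $X^I$, with the product probability $P$. The root coordinate embeds the given space.

For $w\in X^I$, let $y_{\alpha,j}(w)\in X^I$ be the labelled subtree at the child $(\alpha,j)$ of the root. These subtrees and the root coordinate are independent, and each subtree has distribution $P$. Let $\mathbf B_\alpha$ be the $\sigma$-algebra generated by the root coordinate and the $y_{\gamma,j}$ with $\gamma<\alpha$. Every $b\in B$ depends on countably many coordinates, so $b\in B_\alpha$ for some $\alpha<\omega_1$.

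Let $u_\alpha(b)\in B_\alpha$ be the zero set of a version of $\mathbb E[1_b\mid\mathbf B_\alpha]$. Choose $u_\alpha(b)=\neg b$ whenever $b\in B_\alpha$. Up to null sets, $u_\alpha(b)$ is disjoint from $b$, it increases with $\alpha$, and

$$u_\alpha(b\vee b')=u_\alpha(b)\wedge u_\alpha(b').$$

Let $\operatorname{dp}_w(b)$ be the least $\alpha$ with $w\in u_\alpha(b)$, when there is one. For fixed $b$, only countably many of the events $\{\operatorname{dp}(b)=\alpha\}$ are nonempty. Each belongs to the corresponding $B_\alpha$, and together they partition $\neg b$ up to a null set. For fixed $b$ and $b'$, equation (2) holds almost everywhere outside $b\vee b'$.

For non-null $b$, let $(a\mid b)$ consist of $a\wedge b$ together with those $w\notin b$ for which the sequence $(y_{\alpha,j}(w))_j$, with $\alpha=\operatorname{dp}_w(b)$, has a first term in $b$ and this term lies in $a$. This set is measurable, and (M1) and (M2) are immediate. The sequence $(y_{\alpha,j})_j$ is independent of $\mathbf B_\alpha$. Hence

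$$P\big((a\mid b)\setminus b\big)=P(\neg b)\,\frac{P(a\wedge b)}{P(b)},$$

and (M3) follows.

Fix an assignment $g$ with non-null antecedents, and put $\Omega'=\{v:P(g(v))>0\}$. Only countably many depths occur for the finitely many Boolean combinations of the $g(v)$. Almost surely, $w$ lies in no null $g(v)$, and each of the corresponding sequences visits every non-null $g(v)$ and no null one. Changing an antecedent by a null set changes its depth only on a null set. So the proof of Theorem 5.6 applies at almost every $w$, with the order of first visits of $(y_{\alpha,j}(w))_j$ in place of $\sigma_k$. ∎

### Proofs from Section 6

**Proposition 6.7.** *Suppose a law has at most two antecedents other than $\top$. If it holds in some non-trivial model, then it holds in every model.*

*Proof.* Let the antecedents of $\Phi$ be among $\top,\psi_1,\psi_2$, and suppose $\Phi$ fails at a world of some model. That world and the worlds it selects give valuations $v_0$, $v_1\in[\psi_1]$ and $v_2\in[\psi_2]$. These falsify $\Phi$ when used as the choices from $[\top]$, $[\psi_1]$ and $[\psi_2]$. We have $v_k=v_0$ if $v_0\in[\psi_k]$, and $v_1=v_2$ if $[\psi_1]=[\psi_2]$.

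We reproduce these choices in an arbitrary non-trivial model. In each case we take a partition $(b_i)$ and the assignment $g(p)=\bigvee\{b_i:v_i\in[p]\}$.

*Case 1: $v_1=v_2$, or $v_1\notin[\psi_2]$, or $v_2\notin[\psi_1]$.* After exchanging the indices $1$ and $2$ if necessary, the first term of $v_0,v_1,v_2$ satisfying $\psi_k$ equals $v_k$, for $k=1,2$. Take any partition $b_0,b_1,b_2$ into non-null elements. By (1) there is a world $w\in b_0\wedge(b_1\mid\neg b_0)$. From each nonempty join of cells, $w$ selects a world in the cell of least index. So $w\notin g(\Phi)$.

*Case 2: $v_1\ne v_2$, and both satisfy $\psi_1\wedge\psi_2$.* Then $v_0$ satisfies neither antecedent, and $[\psi_1]\ne[\psi_2]$. By symmetry, assume there is $v_3\in[\psi_2]\setminus[\psi_1]$. Take disjoint non-null $b_1,b_2$ such that $s=b_1\vee b_2$ has non-null complement. Put

$$b_0=\neg s\wedge(b_1\mid s),\qquad b_3=\neg s\setminus b_0 .$$

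Then $g(\psi_1)=s$ and $g(\psi_2)=\neg b_0$. By (1), $b_0$ is non-null, and by (1) again there is a world $w\in b_0\wedge(b_2\mid\neg b_0)$. This world has $f_w(g(\psi_1))\in b_1$ and $f_w(g(\psi_2))\in b_2$. So $w\notin g(\Phi)$. ∎
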